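# Conormal Geometry of Minors of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

> Let $A$ be a Noetherian local domain, $N$ a free module of rank $n$, and $M$ a submodule of rank $e$ that is not a direct summand. Let $C$ be the Proj of the Rees algebra of $M$, and $E\subset C$ the preimage of the locus where $M$ fails to be a direct summand. Kleiman and Thorup proved that $E$ has pure codimension 1 if $e=n$ and $A$ is universally catenary. We prove that, for any $e$ and any $A$, *every component of $E$ has codimension at most $n-e+1$*. We also prove that *$E$ is connected in dimension $\dim C-n+e-2$ if the completion of $A$ has only one minimal prime*; for $e=n$, this means that $E$ is connected in codimension 1. Both results are cases of a theorem that covers minors of every size, the Grassmannian analogues of $C$, and torsion-free modules $N$. Its bounds are attained for all values of the parameters.

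## 1. The Theorem and Its Consequences

**(1.1)** *Introduction.* This section states the theorem, relates it to earlier work, applies it, and shows that it is optimal. Section 2 contains the proof.

Fix a Noetherian local domain $(A,\mathfrak m)$ of dimension $d$, with fraction field $K$ and completion $\hat A$, and put $X:=\operatorname{Spec}A$. Fix finitely generated torsion-free modules $M\subset N$ of ranks $e\ge1$ and $n$. Put $f:=n-e$, and say $M$ is generated by $m$ elements. Finally, fix integers $k$ and $s$ with $0\le k\le e$ and $1\le s\le e$.

Let $\operatorname{Gr}_k(M)$ be the scheme of locally free quotients of $M$ of rank $k$. Let $C$ be the closure of its generic fiber, and $c\colon C\to X$ the projection. Thus $C$ is $X$ for $k=0$, the Proj of the Rees algebra of $M$ for $k=1$, and the Nash transform of $M$ for $k=e$. Its dimension is
$$r:=d+k(e-k);$$
see (2.7).

A *path* in an integral scheme $S$ is a map $\operatorname{Spec}V\to S$ that preserves generic points, where $V$ is a valuation ring. Its *center* is the image of the closed point. Every point of $S$ is the center of some path. For a domain $R\supset A$, write $M_R\subset N_R$ for $M\otimes R$ and $N\otimes R$ modulo torsion. Call a path in $X$, or in an integral scheme dominating $X$, *degenerate* if the map
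$$M_V/\mathfrak m_VM_V\longrightarrow N_V/\mathfrak m_VN_V$$
has a kernel of dimension at least $s$. Let $W\subset X$ and $\Sigma\subset C$ be the sets of centers of degenerate paths, and put $E:=c^{-1}W$. By (2.2), these sets are closed, and $c(\Sigma)=W\neq X$.

The set $W$ is familiar in two cases. If $N$ is free, then $M$ is the column space of an $n\times m$ matrix, and $W$ is defined by its minors of size $e-s+1$. If $f=0$ and $s=1$, then, by the valuative criterion, $W$ is the locus where $N$ is not integrally dependent on $M$.

Call $x\in X$ *uniform* if every path with center $x$ is degenerate. This holds whenever the image of $M$ spans a subspace of dimension at most $e-s$ in the fiber of $N$ at $x$. So all points of $W$ are uniform if $N$ is free, and the closed point is uniform if $M\subset\mathfrak mN$.

A nonempty Noetherian space $T$ is *connected in dimension* $j$ if its irreducible components have dimension greater than $j$, and if $\dim(T_1\cap T_2)\ge j$ whenever $T$ is the union of two proper closed subsets $T_1$ and $T_2$. Here $\dim\emptyset=-1$.

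**Theorem.** *Assume that $W$ is nonempty, and put*
$$\tau:=s(f+s)+\max(s-k,0)\,(m-e).$$

(1) *If $A$ is universally catenary, then every component of $\Sigma$ has dimension at least $r-\tau$. If $A$ is universally catenary or the closed point of $X$ is uniform, then $\dim E\ge\dim\Sigma\ge r-\tau$.*

(2) *If $N$ is free, or more generally if every point of $W$ is uniform, then $E=\Sigma$, and every component of $E$ has codimension at most $\tau$ in $C$.*

(3) *If $N$ is free, or more generally if the closed point of $X$ is uniform, and if $\hat A$ has only one minimal prime, then $\Sigma$ is connected in dimension $r-\tau-1$.*

For $k=s=1$, the bound is $\tau=f+1$. If also $f=0$, then $\tau=1$, and we are in the situation of Kleiman and Thorup [11, (1.1)]. They proved that $\dim E=r-1$ if $N$ is free or $A$ is universally catenary, and that $E$ is equidimensional if both conditions hold. The second assertion extended a result of Gaffney and Massey [8]. Simis, Ulrich and Vasconcelos [14] gave another approach to the first. Rangachev [13] strengthened the first by treating each component of $W$ and allowing $X$ to have components of different dimensions. These results concern the locus where integral dependence fails, which is all of $X$ when $f>0$.

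The theorem goes beyond them in three ways. The modules need not be generically equal, all the loci of higher corank are covered, and equidimensionality is supplemented by connectedness. Part (3) appears to be new for modules even when $N$ is free, $f=0$ and $k=s=1$. By contrast, in that case Part (2) can be deduced from [11] by completing. For ideals, Part (3) is a known consequence of Grothendieck's connectedness theorem; compare Brodmann [1].

The proof expresses $\Sigma$, after a passage to flags, as the intersection of the zero section of a vector bundle with an integral subscheme $\Gamma$. Eisenbud, Huneke and Ulrich [4] used such an intersection to reprove the generalized principal ideal theorem of Eisenbud–Evans [3] and Bruns [2]. They introduced the failure of splitting along a valuation as a hypothesis in [5, Theorem 3.1], which corresponds to the case $m=1$ of Part (1). Flenner and Ulrich [7] combined a similar device with Grothendieck's theorem to study degeneracy loci in $\operatorname{Spec}A$ of maps lying in $\mathfrak m\operatorname{Hom}(M,N)$. The use of paths comes from [8] and [11]. The contributions here are the choice of $\Gamma$, which parameterizes splittings of the tautological quotient of $M$, and Lemma (2.6), which identifies the intersection and lifts it to a connected set in the normalization of $\Gamma$.

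**(1.2)** *Other Graded Algebras.* Kleiman and Thorup allow, in place of the Rees algebra, any graded domain $A[N]\supset A$ generated by $N$ in degree 1. The method applies there as well. Let $A[M]$ be the subalgebra generated by $M$, and put
$$S:=\operatorname{Proj}A[M],\qquad P:=\operatorname{Proj}A[N].$$
Let $p\colon P\to X$ be the projection, and $Z\subset P$ the zero set of $M$. A path in $S$ yields a surjection $M_V\to V$, unique up to a unit. Let $\Delta$ be the set of centers of the paths for which this surjection does not extend to a map $N_V\to V$.

**Proposition.** (1) *The set $\Delta$ is closed. If $A$ is universally catenary, then each of its components has dimension at least $\dim S-f-1$.*

(2) *Assume $f=0$. Then $\Delta$ maps onto $p(Z)$, and it is the whole preimage of $p(Z)$ if $Z=p^{-1}p(Z)$. If $A$ is complete and $Z$ contains the closed fiber of $P$, then $\Delta$ is connected in dimension $\dim S-2$.*

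For $f=0$, the set $\Delta$ is the set $q(D)$ of [11, (2.7)], and only the last assertion is new. That assertion and the theorem show that, over a complete local domain, each of the two hypotheses for equidimensionality in [11, (1.1)(2)] gives connectedness in codimension 1.

**(1.3)** *Heights and Special Fibers.* Let $N$ be free. For $k=0$, Part (2) says that the minimal primes of the ideal of minors of size $e-s+1$ of an $n\times m$ matrix of rank $e$ have height at most $s(m+n-2e+s)$. For $s=1$ this is the inequality of Bruns [2], and for $e=\min(m,n)$ it is that of Eagon and Northcott. The theorem shows that the bound drops by $m-e$ at each step from $k=0$ to $k=s$, after which it no longer involves $m$.

Now take $k=s=1$. Assume that $A$ is universally catenary, and that $N/M$ is locally free on the punctured spectrum but is not free. Then $E$ is the closed fiber of $C$. Hence *every component of the spectrum of the special fiber ring of $M$ has dimension at least $d+e-1-f$.* If moreover $f=0$ and $\hat A$ has only one minimal prime, then this spectrum is connected in codimension 1.

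**(1.4)** *Conormal Varieties.* Let $G\subset\mathbf P^a$ be a variety of codimension $e$ over an algebraically closed field of any characteristic. Its conormal variety $C(G)$ has dimension $a-1$. Let $x$ be a singular closed point, and $I$ the ideal of $G$ in $\mathcal O_{\mathbf P^a,x}$. Let $\ell(I)$ be the analytic spread, and put $\delta:=\ell(I)-e$.

**Corollary.** *Every component of the preimage of $\operatorname{Sing}G$ in $C(G)$ that meets the fiber over $x$ has dimension at least $a-2-\delta$. If the singularity $x$ is isolated and analytically irreducible, then that fiber is connected in dimension $a-3-\delta$.*

To see this, choose a reduction $J=(g_1,\dots,g_n)$ of $I$ with $n=\ell(I)$. Put $A:=\mathcal O_{G,x}$, and let $M\subset A^n$ be the column space of the Jacobian matrix of the $g_i$. At a smooth point of $\operatorname{Spec}A$, the ideal $I$ is generated by a regular sequence, so it equals its reduction $J$. There the matrix has rank $e$, and its rows span the conormal space. At a singular point the rank is less than $e$, since $J\subset I$. So, for $k=s=1$, the set $W$ is the singular locus, $C$ is the localization of $C(G)$, and $f=\delta$. Now apply Parts (2) and (3).

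For local complete intersections, the dimension statement is in [11, (1.5)]. For another case, apply the corollary at the vertex of the cone over a smooth nonlinear projective variety. The fiber over the vertex embeds in the dual variety. Hence *the dual defect is at most $\ell(I)-\operatorname{ht}I$, where $I$ is the homogeneous ideal.* Equality holds for the Segre variety $\mathbf P^1\times\mathbf P^b$, where both numbers are $b-1$, and for the Grassmannian of lines in $\mathbf P^4$, where both are 2.

**(1.5)** *Optimality of the Bounds.* Take any $m,n,e,s,k$ with $1\le s\le e\le\min(m,n)$ and $0\le k\le e$. Let $A$ be the local ring at the origin of the variety of $n\times m$ matrices of rank at most $e$ over a field. Let $M\subset N:=A^n$ be the column space of the generic matrix.

Let $X'\to X$ parameterize the pairs consisting of a matrix and an $e$-plane containing its rows. It is a model in the sense of (2.2), and the map $u$ defined there is locally a generic $n\times e$ matrix. So $W'$ is irreducible of codimension $s(f+s)$. Hence $E$ is irreducible, and $\dim E\le r-s(f+s)$. Also, $E$ lies in the product of $W$ with the Grassmannian of $k$-planes in $m$-space, so
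$$\dim E\le d-s(m+n-2e+s)+k(m-k)=r-s(f+s)-(s-k)(m-e).$$
Thus $\dim E\le r-\tau$, and equality holds by the theorem.

Next, adjoin variables $v,v'$ subject to $vv'=h$, where $h$ is a minor of size $e-s+1$, and localize at the origin. The new ring comes from a positively graded domain, so its completion is a domain. It is flat over $A$, so the new $C$ arises from the old by base change, and $r$ increases by 1. The new $E$ is a localization of $E\times\{vv'=0\}$. It has two components, and, with the new value of $r$, they meet in dimension exactly $r-\tau-1$. So the bound in Part (3) is attained too.

**(1.6)** *The Role of the Hypotheses.* In the following examples, $M$ and $N$ are ideals and $k=s=1$. So $C$ is the blowup of $M$, and $r=d$ and $\tau=1$.

(a) *Part (2) fails without uniformity.* Take $A:=\mathbf C[[x,y,z_1,\dots,z_j]]$ with $j\ge1$, and put $N:=(x,y)^2$ and $M:=(x^2,xy)+\mathfrak mN$. The monomial valuation giving $x$ weight 2 and the other variables weight 1 is degenerate. So $W$ is the closed point. The chart of $C$ defined by $x^2$ is $\operatorname{Spec}A[y/x]$, whose closed fiber is a line. Thus $E$ has a component of codimension $j+1$.

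(b) *Part (3) fails without uniformity.* Take $A:=\mathbf C[[x,y]]$, and put $N:=\mathfrak m^3$ and $M:=\mathfrak m(x,y^2)(x^2,y)$. Then $C$ is obtained by blowing up the origin and then two points of the exceptional line. The set $\Sigma$ consists of the last two exceptional curves, which are disjoint.

(c) *Part (3) fails without the hypothesis on $\hat A$.* Let $A$ be the local ring at the origin of the surface $y^2=x^2(x+1)$ in $\mathbf C^3$, and put $M:=(x,y)$ and $N:=A$. Then $E$ consists of two disjoint curves.

(d) *The inequality $\dim E\ge r-\tau$ fails, for some $M\subset N$, over every $A$ that is not universally catenary.* This argument is of a kind familiar from the theory of asymptotic prime divisors. By Ratliff's theorem [12, §31], $\hat A$ has a minimal prime $\mathfrak z$ with $0<d':=\dim\hat A/\mathfrak z<d$. Choose $a\in\hat A-\mathfrak z$ killed by a power of $\mathfrak z$, and a discrete valuation $v$ of $\hat A/\mathfrak z$ centered at its maximal ideal. Let $M$ be generated by $d'$ elements of $A$ that form a system of parameters of $\hat A/\mathfrak z$. After raising them to powers, we have $v(M)>v(a)$.

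Put $N:=M:\mathfrak m^\infty$. A power of $\mathfrak m$ multiplies $a$ into $M\hat A$, so $a\in N\hat A$. Hence $v$ is degenerate, and $W$ is the closed point. But $M$ has $d'$ generators, so $\dim E\le d'-1<r-1$.

## 2. Proofs of the theorem and the proposition

**(2.1)** *Preliminaries.* We use the following standard facts.

(a) Suppose that $A$ is universally catenary. Let $G$ be an integral scheme, dominant and of finite type over $X$, whose generic fiber has dimension $g$. At each closed point of the closed fiber, the local ring of $G$ is a catenary domain of dimension $d+g$. This is the dimension formula [12, Theorem 15.6]. If $G$ is proper over $X$, then $\dim G=d+g$.

(b) In the spectrum of a complete Noetherian local domain $R$, the zero set of $h$ nonunits is connected in dimension $\dim R-h-1$. This is Grothendieck's connectedness theorem [10, XIII, 2.1]; see also [6, §3.1].

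(c) Suppose that $A$ is complete. Then an integral scheme of finite type over $X$ has finite normalization, and the completed local rings of the normalization are domains [9, IV, 7.8.3].

(d) Suppose that $A$ is complete, and let $G$ be integral and proper over $X$. Then $H^0(G,\mathcal O_G)$ is a domain finite over $A$, so is local. By Zariski's connectedness theorem [9, III, §4.3], the closed fiber of $G$ is connected. Every nonempty closed subset of $G$ meets this fiber. Hence every closed subset containing it is connected.

(e) Let $\rho\colon T'\to T$ be a surjective map of Noetherian schemes whose fibers have dimension at most $b$. Then $\dim\rho^{-1}T_0\le\dim T_0+b$ for every closed set $T_0$, by [12, Theorem 15.1]. Every component of $T$ is dominated by one of $T'$. So, if all components of $T'$ have dimension at least $j$, then all those of $T$ have dimension at least $j-b$. Likewise, if $T'$ is connected in dimension $j$, then $T$ is connected in dimension $j-b$.

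**(2.2)** *Flags and Models.* In $\operatorname{Gr}_k(M)\times_X\operatorname{Gr}_s(M)$, form the closed subscheme of pairs in which the quotient of smaller rank is a quotient of the other. Let $F$ be the closure of its generic fiber, and $\rho\colon F\to C$ the projection. If $k=s$, then $F=C$. Let $\Sigma_F\subset F$ be the set of centers of degenerate paths.

The generic fiber of $\rho$ is a Grassmannian, say of dimension $\beta$. Every fiber lies in a Grassmannian of dimension at most $b$, where
$$\begin{aligned}&\beta=b=s(k-s)&&\text{if }k\ge s,\\ &\beta=(s-k)(e-s),\quad b=(s-k)(m-s)&&\text{if }k\le s.\end{aligned}$$
In both cases,
$$\tau=s(f+s)+b-\beta.\tag{2.2.1}$$

By a *model* we mean an integral scheme $X'$, proper and birational over $X$, on which the pullbacks of $M$ and $N$ have locally free quotients $\mathcal M$ and $\mathcal N$ of ranks $e$ and $n$. The closure of the generic fiber of $\operatorname{Gr}_e(M)\times_X\operatorname{Gr}_n(N)$ is a model. The sheaves $\mathcal M$ and $\mathcal N$ are the pullbacks modulo torsion, so there is an induced injection
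$$u\colon\mathcal M\to\mathcal N.$$
Let $W'\subset X'$ be the closed set of points $x'$ where the map of fibers $u(x')$ has a kernel of dimension at least $s$. It does not contain the generic point.

A path in $X$ lifts uniquely to $X'$, and $u$ pulls back to the inclusion $M_V\to N_V$. So the path is degenerate if and only if its center on $X'$ lies in $W'$.

Let $C'$ and $F'$ be the Grassmann bundle and the flag bundle of $\mathcal M$ that correspond to $C$ and $F$. The maps $C'\to C$ and $F'\to F$ are proper and birational, so paths lift along them too. Conversely, every point of $X'$, $C'$ or $F'$ is the center of a path. Therefore
$$W,\ \Sigma,\ \Sigma_F\quad\text{are the images of}\quad W',\ C'|W',\ F'|W'.\tag{2.2.2}$$
In particular, all three sets are closed, $\rho(\Sigma_F)=\Sigma$, and $c(\Sigma)=W\ne X$.

**(2.3)** *The Scheme of Splittings.* Let $S$ be any integral scheme, proper and dominant over $X$, equipped with a locally free quotient of rank $s$,
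$$y\colon M\otimes\mathcal O_S\to\mathcal K.$$
Fix a surjection $\pi\colon A^\mu\to N$. Let $H$ be the vector bundle over $S$, of rank $s\mu$, whose points are the maps $z\colon\mathcal K\to\mathcal O^\mu$.

Let $K'$ be the function field of $S$. On the generic fiber of $H\to S$, impose the conditions
$$\operatorname{Image}(\pi z)\subset M\otimes K'\qquad\text{and}\qquad y\pi z=1.\tag{2.3.1}$$
Since $\pi$ and $y$ are surjective, they define a nonempty affine subspace of codimension $sf+s^2$. Let $\Gamma\subset H$ be its closure, an integral scheme. Identify $S$ with the zero section of $H$, and put
$$\Delta(S):=\Gamma\cap S.$$

Given a path in $S$, let $L$ be the fraction field of $V$, and let $\mathcal K_V\subset\mathcal K_L$ be the pullbacks of $\mathcal K$. Then $y$ induces a map $M_L\to\mathcal K_L$ that carries $M_V$ onto $\mathcal K_V$. A *small splitting* along the path is a $V$-linear map
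$$\sigma\colon\mathcal K_V\to M_L\cap\mathfrak m_VN_V\qquad\text{with}\qquad y\sigma=1.$$

**(2.4) Lemma.** *A point $w\in S$ lies in $\Delta(S)$ if and only if it is the center of a path with a small splitting.*

Suppose $w\in\Delta(S)$, and take a path in $\Gamma$ with center $w$. It consists of a path in $S$ with center $w$ and a map $z\colon\mathcal K_V\to V^\mu$. This map satisfies (2.3.1) over $L$, and it vanishes modulo $\mathfrak m_V$. So $\pi z$ is a small splitting.

Conversely, a small splitting lifts to a map $z\colon\mathcal K_V\to\mathfrak m_VV^\mu$, because $\mathcal K_V$ is free. View $z$ as a map $\operatorname{Spec}V\to H$. It sends the generic point into $\Gamma$, and therefore the closed point too. The image of the closed point is the point $w$ of the zero section. ∎

**(2.5) Lemma.** *Put $j:=\dim S-s(f+s)$.*

(1) *If $A$ is universally catenary, then every component of $\Delta(S)$ has dimension at least $j$.*

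(2) *Assume that $A$ is complete. Let $\gamma\colon\Gamma'\to\Gamma$ be a dominant map from a normal integral scheme, and $T'\subset\Gamma'$ a nonempty connected set such that $\gamma(T')$ is a dense subset of $\Delta(S)$. Then $\Delta(S)$ is connected in dimension $j-1$.*

Locally on $\Gamma$, the set $\Delta(S)$ is the zero set of the $s\mu$ entries of $z$. It is proper over $X$, so each of its components contains a closed point $t$ of the closed fiber. By (2.1)(a), $\mathcal O_{\Gamma,t}$ is a catenary domain of dimension $j+s\mu$. Krull's height theorem now gives (1).

For (2), let $\bar\Gamma$ be the normalization of $\Gamma$. The map $\gamma$ factors through it. Let $T$ be the connected component of the zero set of $z$ in $\bar\Gamma$ that contains the image of $T'$. The map $T\to\Delta(S)$ is finite and has dense image, so it is surjective. By (2.1)(e), it suffices to prove that $T$ is connected in dimension $j-1$. Its irreducible components have dimension at least $j$, by the argument for (1).

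Write $T=T_1\cup T_2$ with proper closed subsets $T_i$. After shrinking them, we may assume that they are unions of irreducible components, with no component in common. Since $T$ is connected, $T_1\cap T_2$ contains a closed point $t$. This point lies in the closed fiber, as $T$ is proper over $X$.

By (2.1)(a) and (c), the completion $R$ of $\mathcal O_{\bar\Gamma,t}$ is a domain of dimension $j+s\mu$. The preimage of $T$ in $\operatorname{Spec}R$ is the zero set of $s\mu$ nonunits. It is the union of the preimages of $T_1$ and $T_2$, and both are proper subsets by faithful flatness. By (2.1)(b), they meet in dimension at least $j-1$. Completion preserves dimension, so $\dim(T_1\cap T_2)\ge j-1$. ∎

**(2.6) Lemma.** *Take $S:=F$, with its tautological quotient $\mathcal K$ of rank $s$. Then $\Delta(F)=\Sigma_F$. If $A$ is complete and the closed point of $X$ is uniform, then $\Sigma_F$ is connected in dimension $\dim F-s(f+s)-1$.*

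First consider a path in $F$ that is not degenerate. Since $V$ is a valuation ring, there are a basis $\nu_1,\dots,\nu_n$ of $N_V$ and nonzero $t_1,\dots,t_e\in V$ such that the $t_i\nu_i$ form a basis of $M_V$. Fewer than $s$ of the $t_i$ are nonunits. So some nonzero linear form $\lambda$ on $\mathcal K_L$ kills $y(\nu_i)$ for all those $i$. Scale $\lambda$ so that $\lambda(\mathcal K_V)=V$.

For the remaining $i\le e$, we have $\nu_i\in M_V$, and so $\lambda y(\nu_i)\in V$. Hence $\lambda y$ carries
$$M_L\cap\mathfrak m_VN_V=\mathfrak m_V\nu_1+\dots+\mathfrak m_V\nu_e$$
into $\mathfrak m_V$. If there were a small splitting $\sigma$, then $\lambda=\lambda y\sigma$ would carry $\mathcal K_V$ into $\mathfrak m_V$, a contradiction. By (2.4), therefore, $\Delta(F)\subset\Sigma_F$.

For the opposite inclusion, fix a model $X'$. On the flag bundle $F'$, we have three maps of vector bundles,
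$$y\colon\mathcal M\to\mathcal K,\qquad u\colon\mathcal M\to\mathcal N,\qquad \pi\colon\mathcal O^\mu\to\mathcal N,$$
of which $y$ and $\pi$ are surjective. Let $\Gamma'$ be the $F'$-scheme of pairs of maps
$$\sigma\colon\mathcal K\to\mathcal M,\quad z\colon\mathcal K\to\mathcal O^\mu\qquad\text{with}\qquad y\sigma=1,\quad \pi z=u\sigma.$$
The choices of $\sigma$ form a locally trivial bundle of affine spaces over $F'$, and the choices of $z$ form another over that one. So $\Gamma'$ is integral, and it is normal if $X'$ is. Over the generic point of $F$, forgetting $\sigma$ identifies $\Gamma'$ with the affine space (2.3.1). Thus we get a dominant map $\gamma\colon\Gamma'\to\Gamma$.

Let $T'\subset\Gamma'$ be the zero scheme of $z$. Then $\gamma(T')\subset\Delta(F)$. To describe $T'$, let $Q$ be the projective $X'$-scheme of rank-$s$ subbundles $\mathcal P\subset\mathcal M$ on which $u$ vanishes. Its fiber over $x'$ is the Grassmannian of $s$-planes in $\ker u(x')$. So $Q$ maps onto $W'$ with irreducible fibers.

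A point of $T'$ is a flag together with a map $\sigma$ such that $y\sigma=1$ and $u\sigma=0$. Taking $\mathcal P$ to be the image of $\sigma$ identifies $T'$ with the open subscheme of $Q\times_{X'}F'$ where $y\colon\mathcal P\to\mathcal K$ is an isomorphism. This open subscheme meets every fiber of the flag bundle $Q\times_{X'}F'\to Q$. Indeed, any $s$-plane in a vector space maps isomorphically onto some quotient, and that quotient can be completed to a flag.

Hence $T'$ is dense in $Q\times_{X'}F'$. The latter maps onto $F'|W'$, and so onto $\Sigma_F$ by (2.2.2). Thus $\gamma(T')$ is dense in $\Sigma_F$. Since $\Delta(F)$ is closed, $\Delta(F)=\Sigma_F$.

Finally, assume that $A$ is complete and that the closed point is uniform. By (2.1)(c), we may take $X'$ normal. Each point of the closed fiber of $X'$ is the center of a path, and this path is degenerate. So $W'$ contains the closed fiber, and is connected by (2.1)(d). The map $Q\to W'$ is closed and surjective with connected fibers, so $Q$ is connected. The map $T'\to Q$ is open and surjective with irreducible fibers, so $T'$ is connected. Now apply (2.5)(2). ∎

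**(2.7)** *Completion.* For a closed subset $T\subset C$, let $\hat T$ be its preimage under the faithfully flat map $\hat C:=C\otimes_A\hat A\to C$. The closed points of $T$ and of $\hat T$ lie in their common closed fiber, and the completed local rings of $T$ and $T\otimes_A\hat A$ agree there. So
$$\dim\hat T=\dim T.\tag{2.7.1}$$

Let $R$ run through the quotients of $\hat A$ by its minimal primes. Each $R$ is a complete local domain containing $A$, so is universally catenary. The modules $M_R\subset N_R$ have ranks $e$ and $n$, and $M_R$ is generated by $m$ elements. Let $C_R$ and $\Sigma_R$ be the objects attached to this pair.

By flatness, the generic points of $\hat C$ lie in $\hat C\otimes_AK$, which is a Grassmann bundle over $\operatorname{Spec}(\hat A\otimes_AK)$. Hence the $C_R$ are the irreducible components of $\hat C$. By (2.1)(a), $\dim C_R=\dim R+k(e-k)$. So (2.7.1) gives $\dim C=r$.

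A path in $C_R$ induces a path in $C$ with the same modules $M_V\subset N_V$. Therefore:

(i) $\Sigma_R\subset\hat\Sigma$.

(ii) A point of $\operatorname{Spec}R$ lying over a uniform point of $X$ is uniform.

We need one more fact.

(iii) If $\hat A$ has only one minimal prime, then $\Sigma_R=\hat\Sigma$.

To prove it, let $X'$ be a model. By flatness, $X'\otimes_A\hat A$ is irreducible, and its reduction is a model for $M_R\subset N_R$. The map $u$ on this model is the pullback of the one on $X'$. Set-theoretic images commute with base change, so (iii) follows from (2.2.2).

**(2.8)** *Proof of the theorem in* (1.1). Suppose that $A$ is universally catenary. Then $\dim F=r+\beta$. By (2.5)(1) and (2.6), every component of $\Sigma_F$ has dimension at least $r+\beta-s(f+s)$. The map $\Sigma_F\to\Sigma$ is surjective, with fibers of dimension at most $b$. By (2.1)(e) and (2.2.1), every component of $\Sigma$ has dimension at least $r-\tau$. Moreover, $\Sigma$ is nonempty because $W$ is.

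Now let $A$ be arbitrary, and suppose that the closed point is uniform. In (2.7), choose $R$ of dimension $d$. Then $\Sigma_R$ is nonempty by (ii), so $\dim\Sigma_R\ge r-\tau$ by the case just treated. By (i) and (2.7.1), $\dim\Sigma\ge r-\tau$. Since $\Sigma\subset E$, Part (1) follows.

Next, suppose that every point of $W$ is uniform. Then every path centered at a point of $E$ is degenerate, so $E=\Sigma$. For the same reason, $\hat E\cap C_R=\Sigma_R$ for every $R$.

Let $w$ be a generic point of $E$, and $\hat w$ a generic point of the fiber of $\hat C\to C$ over $w$. Then $\hat w$ is a generic point of $\hat E$, and $\dim\mathcal O_{\hat C,\hat w}=\dim\mathcal O_{C,w}$ by flatness. Choose a component $C_R$ through $\hat w$ whose local ring at $\hat w$ has this same dimension. Then $\hat w$ is a generic point of $\Sigma_R$. By Part (1), its closure has dimension at least $\dim C_R-\tau$. Hence
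$$\dim\mathcal O_{C,w}=\dim\mathcal O_{C_R,\hat w}\le\tau.$$
This proves Part (2).

For Part (3), first suppose that $A$ is complete. By (2.6), $\Sigma_F$ is connected in dimension $r+\beta-s(f+s)-1$. By (2.1)(e) and (2.2.1), $\Sigma$ is connected in dimension $r-\tau-1$.

In general, apply this case to $R:=\hat A_{\rm red}$, as (ii) permits. By (iii), $\hat\Sigma$ is connected in dimension $r-\tau-1$. A decomposition of $\Sigma$ into two proper closed subsets pulls back to such a decomposition of $\hat\Sigma$, and every component of $\Sigma$ is dominated by one of $\hat\Sigma$. So (2.7.1) shows that $\Sigma$ is connected in the same dimension. ∎

**(2.9)** *Proof of the proposition in* (1.2). Apply (2.3) with $S=\operatorname{Proj}A[M]$, $s=1$ and $\mathcal K=\mathcal O_S(1)$. Along a path, identify $\mathcal K_V$ with $V$.

The module $M_L\cap N_V$ is a direct summand of $N_V$. So $y\colon M_V\to V$ extends to $N_V$ if and only if $y(M_L\cap N_V)\subset V$. If this inclusion holds, then $y$ carries $M_L\cap\mathfrak m_VN_V$ into $\mathfrak m_V$, and there is no small splitting. If instead $y(\nu)\notin V$ for some $\nu\in M_L\cap N_V$, then $1\mapsto\nu/y(\nu)$ is a small splitting. Hence $\Delta=\Delta(S)$ by (2.4), and Part (1) follows from (2.5)(1).

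Assume $f=0$. Then $S$ and $P$ have the same generic fiber. Let $B$ be its closure in $S\times_XP$; if $A$ is complete, replace $B$ by its normalization. The projections of $B$ to $S$ and to $P$ are proper and birational. On $B$, let $\mathcal L$ be the pullback of $\mathcal O_P(1)$. The pullback of $\mathcal K$ is the subsheaf of $\mathcal L$ generated by $M$, since both are torsion-free quotients of $M\otimes\mathcal O_B$ and they agree generically. So the zero set of the inclusion $\iota\colon\mathcal K\to\mathcal L$ is the preimage $D$ of $Z$.

Lift a path in $S$ to $B$. Then $y(N_V)=\mathcal L_V$. So $y$ extends to a map $N_V\to\mathcal K_V$ if and only if the center lies off $D$. Therefore $\Delta$ is the image of $D$ in $S$, and it maps onto $p(Z)$. If $Z=p^{-1}p(Z)$, then $D$ is the whole preimage of $p(Z)$ in $B$, and so $\Delta$ is its whole preimage in $S$.

Finally, assume that $A$ is complete and that $Z$ contains the closed fiber of $P$. Then $D$ is connected by (2.1)(d). Let $\Gamma'$ be the $B$-scheme of maps $z\colon\mathcal K\to\mathcal O^\mu$ whose composition with the surjection $\mathcal O^\mu\to\mathcal L$ is $\iota$. It is a bundle of affine spaces over $B$, so is normal and integral. Its generic fiber is the space (2.3.1), so it dominates $\Gamma$. The zero set $T'$ of $z$ in $\Gamma'$ maps homeomorphically onto $D$. Hence $T'$ is connected and maps onto $\Delta$. Lemma (2.5)(2) now gives the last assertion. ∎
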